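\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\dd{\llbracket d\rrbracket}
\def\NN{\llbracket N\rrbracket}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cH{\mathcal H}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cU{\mathcal U}
\def\cJ{\mathcal J}
\def\cO{\mathcal O}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Limits of unweighted games]{Finite state mean field games with colored common noise as limits of $N$-player unweighted games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
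A common noise can restore uniqueness in finite state mean field games. The known constructions make the distribution of the population diffuse. Players who jump at finite rates cannot produce such a motion, and the corresponding $N$-player games have had to equip them with random weights. We prove that neither diffusion nor weights are needed. For any number of states and without any monotonicity condition, uniqueness is restored by a common perturbation of the transition rates that is arbitrarily small in mean and is driven by a Gaussian moving average with smooth paths. The equilibrium flow of measures is then continuously differentiable in time: the regularization comes from the forecasts of the players. The associated unweighted $N$-player game has a unique closed-loop Nash equilibrium, which converges at rate $N^{-1/2}$, with conditional propagation of chaos. For potential games, letting the noise vanish afterwards selects the global minimizers of the potential, with no modification of the costs.
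\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{BCCD1}, Bayraktar, Cecchin, Cohen and Delarue showed that a Mean Field Game (MFG) on a finite state space becomes uniquely solvable when it is forced by a Wright--Fisher common noise, whether or not its costs are monotone. In \cite{BCCD2}, they obtained this model as a limit of $N$-player games. These are not the usual finite games: each player carries a random weight, which enters the empirical measure and multiplies her own cost. There is a structural reason for this. The total variation in time of the usual empirical measure is at most twice the average number of jumps per player. If that number stays bounded, the limiting flow has finite variation, and the master equation has no second-order term in the measure variable. Yet uniqueness in \cite{BCCD1} comes from exactly such a term. This leaves a basic question. Can a small common noise restore uniqueness, and with it convergence, in the standard game, where all the players count equally and jump at finite rates?

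The purpose of this article is to answer this question positively. We keep the states and the costs of the standard game and add common random terms to the transition rates. At a rate of order $\eps$, each player is made to draw a new state from the current distribution of the population, with a bias. The bias is a function of a Gaussian moving average $\xi$, which has smooth paths, a variance of order one and a memory of length $\delta$. As in \cite{BCCD1}, there is also a repulsive drift near the boundary of the simplex; with overwhelming probability it is never used. In particular, the probability that the noise ever moves a given player is of order $\eps$.

Our main result, Theorem \ref{thm:unique}, states that the resulting MFG has exactly one solution as soon as $\delta\le\exp(-C/\eps^2)$. The number of states, the horizon and the Lipschitz costs are arbitrary, and uniqueness holds even among equilibria that use additional public randomness. We then show that the unweighted $N$-player game has a unique Nash equilibrium among all closed-loop strategies. Its values, its empirical measure and the law of any fixed group of players converge at rate $N^{-1/2}$, see Theorems \ref{thm:value} and \ref{thm:measure}. For the weighted model, \cite{BCCD2} gives a rate $N^{-\chi}$ for the values, with a small unspecified $\chi$, and leaves propagation of chaos open. Finally, our noise preserves the potential structure when there is one. Sending first $N$ to infinity and then $\eps$ to zero, we obtain that exact $N$-player equilibria concentrate on the global minimizers of the potential, see Theorem \ref{thm:select}. Uniqueness, convergence and selection thus hold in a single model with ordinary players.

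Let us place these results in the literature. MFGs go back to \cite{LL,HMC}. Convergence of Nash equilibria was deduced from the regularity of the master equation in \cite{CDLL} and, for finitely many states, in \cite{BC,CP}. Without such regularity, compactness methods identify the limit points as weak equilibria \cite{Lacker}. Common noises for unweighted finite state players were introduced in \cite{BLL,BHS}, by means of common jumps, and in \cite{BM}, by means of an additional random variable in the coefficients. Our noise is of the latter type, but the global results on the master equation in \cite{BLL,BM} rest on monotonicity. The results on restoration of uniqueness in \cite{FT,D19,BCCD1,D21} all force the measure by a diffusion, in the line of the theory of nondegenerate forward-backward equations \cite{D02}. The closest precedent for our mechanism comes from economics. Frankel and Pauzner \cite{FP} and Burdzy, Frankel and Pauzner \cite{BFP} discovered that Brownian shocks to the payoffs can remove multiplicity in a population that moves at finite speed. Their argument is one of iterated dominance, for two actions and strategic complementarities. No order structure is available here.

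As for selection, Cecchin and Delarue \cite{CD} selected the minimizers of finite state potential games by a vanishing Wright--Fisher noise. Since that noise destroys the potential structure, they had to tailor the costs of the noisy game, and their result concerns the mean field model. Selection by the $N$-player game without common noise is a different problem, which we do not address. It has been treated for some two-state games \cite{CDFP,BZ}, for linear-quadratic games \cite{DF,CDi}, and for open-loop equilibria of submodular potential games \cite{DJS}.

Here is the idea of the proof. Because $\xi$ is a moving average, a part of its future effect on the population is already known at time $t$. If we add this forecast displacement to the current distribution, we get an \emph{anticipated} distribution, as in the trend decomposition of Beveridge and Nelson \cite{BN}. The anticipated distribution is a nondegenerate It\^o process, with viscosity $\eps^2\delta$. If the value of the game depended on it only, we would expect a Lipschitz bound $L$ of order $1/(\eps^2\delta)$. This is not exactly the case, and $\delta L$ is of order $\eps^{-2}$, so the memory of the noise is much longer than the time $1/L$ in which a shock can form. The key estimate, Lemma \ref{lem:forecast}, shows that exchanging a forecast displacement for an actual one nevertheless has a relative error of at most $\delta^{1/3}\exp(C\delta L)$. The exponential factor does not depend on $\delta$, so the error can be made as small as we wish. A Girsanov coupling, in the spirit of \cite{Bismut,ATW}, then improves any Lipschitz bound $L$ into $L/4$, which prevents blow-up.

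The paper is organized as follows. Section \ref{sec:model} presents the games and the main results. Section \ref{sec:reduced} rewrites the MFG as a discounted forward-backward system. Section \ref{sec:aux} states a general solvability theorem for such systems, together with the estimates behind it. The main results are proved in Section \ref{sec:proofs} and the estimates in Section \ref{sec:auxproofs}. Section \ref{sec:prospects} lists some open questions, and the Appendix constructs the $N$-player equilibrium.

\subsection*{Notation}
Let $d\ge2$ and $\dd=\{1,\dots,d\}$. We write $\cS\subset\R^d$ for the simplex of probability vectors, $\cH=\{p:\sum_ip^i=1\}$ for its affine hull, $\cT=\{v:\sum_iv^i=0\}$ for its tangent space, and $\Pi$ for the orthogonal projection onto $\cT$. The canonical basis is $(e_i)$, the Euclidean norm is $|\cdot|$ and the $\ell^1$ norm is $|\cdot|_1$. The space $\cC=C([0,T];\cT)$ carries the supremum norm $\|\cdot\|$. An array of rates $(\beta_{ij})_{i\ne j}$ is identified with its generator, so that
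\[
(\beta y)^i=\sum_{j\ne i}\beta_{ij}(y^j-y^i),\qquad (p\beta)^j=\sum_{i\ne j}(p^i\beta_{ij}-p^j\beta_{ji}).
\]
The vector of the rates out of $i$, with $0$ as $i$th entry, is denoted by $\beta^i$. Filtrations satisfy the usual conditions, and $\E_t$ is the conditional expectation given $\cF_t$.

\section{The model and the main results}\label{sec:model}

\subsection{Finite state mean field games with colored common noise}

\subsubsection{The data}
A player in state $i$ chooses her jump rates in a nonempty compact convex set $A_i\subset\{\alpha\in\R_+^d:\alpha_i=0\}$. Let $\bar a$ be the maximum of $|\alpha|_1$ over these sets. She pays a running cost $\ell(i,\alpha,p)$ and, at time $T$, a terminal cost $g^i(p)$, where $p\in\cS$ is the distribution of the population. The following is assumed throughout.

\smallskip
\noindent\textbf{Assumption (A).} The function $\ell$ is continuous, and Lipschitz in $p$ uniformly in $\alpha$. The function $g:\cS\to\R^d$ is Lipschitz. The minimum in
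\[
H^i(p,y)=\min_{\alpha\in A_i}\Big\{\ell(i,\alpha,p)+\sum_j\alpha_j(y^j-y^i)\Big\},\qquad (p,y)\in\cS\times\R^d,
\]
is attained at a unique point $a^i(p,y)$, which is Lipschitz in $(p,y)$.
\smallskip

We write $a(p,y)$ for the corresponding generator. Assumption (A) covers the cost $\frac12|\alpha|^2+f^i(p)$ of \cite{BCCD1,BCCD2} when $f$ and $g$ are Lipschitz: the optimal rates are then bounded a priori, so a large compact constraint is not binding.

\subsubsection{The common noise}
Fix a nonnegative $\rho\in C^\infty(\R)$, supported in $[0,1]$, with $\int\rho=1$, and fix $\eta\in(0,1/(4d))$. The noise has an amplitude $\eps\in(0,1/2]$ and a memory $\delta\in(0,1)$. Given a standard Brownian motion $W$ in $\cT$, let
\begin{equation}\label{eq:xi}
k(r)=\delta^{-1/2}\rho(r/\delta),\qquad \xi_t=\int_0^tk(t-s)\,dW_s,\qquad \pi_t(r)=\int_0^tk(r-s)\,dW_s .
\end{equation}
The paths of $\xi$ are $C^\infty$, and $\E|\xi_t|^2\le(d-1)\int\rho^2$. We call $\pi_t$ the \emph{forecast curve}, since $\pi_t(r)=\E_t[\xi_r]$. Integration by parts shows that $(\pi_t)$ is a continuous $\cC$-valued process, defined path by path.

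Let $\sigma$ be the projection of $\cT$ onto its closed ball of radius $R=\delta^{-2/3}$. Let $\cS_\eta=\{p\in\cS:\min_ip^i\ge\eta\}$, and write $\bar p$ for the projection of $p\in\cH$ onto $\cS_\eta$. The noise adds to the rate at which any player jumps from $i$ to $j\neq i$ the quantity $\lambda_{ij}(p,\xi_t)$, where
\begin{equation}\label{eq:lambda}
\lambda_{ij}(p,\xi)=\eps\,\sigma^j(\xi)+\Lambda(\xi)\,\bar p^j+\Phi_{ij}(\bar p),\qquad \Lambda(\xi)=\frac\eps\eta\big(1+|\sigma(\xi)|^2\big).
\end{equation}
The last term is the repulsion from the boundary. With $r_0=2d\eta$, it is given by
\begin{equation}\label{eq:Phi}
\Phi_{ij}(p)=\frac R{\eta^2}\,\varphi\Big(\frac{p^j}{p^i}\Big),\qquad \varphi(r)=\frac12(r_0^2-r^2)_++\Big(r_0-\frac1r\Big)_+ ,
\end{equation}
and it vanishes when $\min_ip^i\ge r_0$. The first two terms in \eqref{eq:lambda} say that, at rate $\Lambda(\xi_t)$, the player draws a new state from the probability vector $\bar p+\eps\sigma(\xi_t)/\Lambda(\xi_t)$. The rates $\lambda_{ij}$ are bounded, Lipschitz, and not smaller than $\eps/2$.

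From now on, $C$ denotes constants that depend only on $d,T,\bar a,\rho,\eta$ and on the bounds and Lipschitz constants of the data. Constants $C'$ may also depend on $\eps$ and $\delta$. No constant depends on $N$.

\subsubsection{Formulation of the mean field game}
Consider any filtered probability space on which $W$ is a Brownian motion. The filtration may be larger than that of $W$. Fix $p_0\in\cS_\eta$. An \emph{environment} is a continuous adapted $\cS$-valued process $P$. A \emph{control} is a progressively measurable array of rates $\beta$ with $\beta_t^i\in A_i$. The conditional law $Q$ of a representative player, and her cost, are given by
\begin{align*}
&\dot Q_t=Q_t\big(\beta_t+\lambda(P_t,\xi_t)\big),\qquad Q_0=p_0,\\
&J(\beta;P)=\E\Big[\int_0^T\sum_iQ_t^i\,\ell(i,\beta_t^i,P_t)\,dt+Q_T\cdot g(P_T)\Big].
\end{align*}
A \emph{solution of the MFG} is a pair $(P,\alpha)$ such that $\alpha$ minimizes $J(\cdot\,;P)$ and the corresponding $Q$ equals $P$. Controls are identified when they agree $dt\otimes d\P$-almost everywhere.

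\begin{thm}[Restoration of uniqueness]\label{thm:unique}
There is a constant $C_*$, with the same dependence as $C$, such that the following holds whenever $\eps\in(0,1/2]$ and
\begin{equation}\label{eq:regime}
\delta\le\exp(-C_*/\eps^2).
\end{equation}
For every $p_0\in\cS_\eta$ and every filtration as above, the MFG has a unique solution $(P,\alpha)$. The process $P$ is adapted to $W$, stays in $\cS_\eta$ and has $C^1$ paths.

Moreover, there is a bounded continuous function $U:[0,T]\times\cS\times\cC\to\R^d$, independent of $p_0$ and Lipschitz in $(p,\pi)$ uniformly in time, such that $U^i(t,P_t,\pi_t)$ is the optimal remaining cost in state $i$ and
\[
\alpha_t=a\big(P_t,U(t,P_t,\pi_t)\big).
\]
The differences $U^i-U^j$ are Lipschitz in $p$ with constant $C/(\eps^2\delta)$.
\end{thm}

Condition \eqref{eq:regime} is in force in all the statements on the games below. Formally, $U$ solves the master equation
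\[
\partial_tU+H(p,U)+\lambda U+D_pU\big[p\,(a(p,U)+\lambda)\big]+\frac12\sum_{n=1}^{d-1}D^2_\pi U\big[k(\cdot-t)f_n,k(\cdot-t)f_n\big]=0,
\]
with $U(T,p,\pi)=g(p)$, where $\lambda=\lambda(p,\pi(t))$ and $(f_n)$ is an orthonormal basis of $\cT$. We will not use this equation. Note, however, that its nonlinear transport acts on $p$, while its diffusion acts on $\pi$ only.

The noise is a small perturbation of the game. To state this, we assume that
\begin{equation}\label{eq:interior}
\min_ip_0^i\ge 2r_0\,e^{\bar aT},
\end{equation}
which holds for any $p_0$ with positive entries once $\eta$ is small enough.

\begin{prop}[Size of the noise]\label{prop:size}
Under \eqref{eq:interior} and for $\eps\le1/C$, the solution of the MFG satisfies
\[
\P\big(\Phi(P_t)\ne0\text{ for some }t\big)\le\exp\Big(-\frac1{C\eps^2\delta}\Big),\qquad \sup_{t\le T}\E\Big[\max_{i\ne j}\lambda_{ij}(P_t,\xi_t)\Big]\le C\eps .
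\]
\end{prop}

\subsection{Finite player version}

\subsubsection{Controlled dynamics and costs}
Under a reference probability $\P^0$, let $X^1,\dots,X^N$ be independent Markov chains on $\dd$, independent of $W$, with deterministic initial states and all jump rates equal to one. We use the filtration generated by $(W,X^1,\dots,X^N)$ and the usual empirical measure
\[
\mu_t^N=\frac1N\sum_{l\in\NN}e_{X_t^l}.
\]
A \emph{closed-loop strategy} for player $l$ is a predictable process $\alpha^l$ with $\alpha_t^l\in A_{X^l_{t-}}$. It may depend on the whole past of the noise and of all the players. For a profile $\bm\alpha=(\alpha^1,\dots,\alpha^N)$, Girsanov's theorem gives a probability $\P^{\bm\alpha}$, equivalent to $\P^0$, under which $W$ is a Brownian motion and player $l$ jumps to $j\ne X^l_{t-}$ with intensity
\[
\alpha^l_{t,j}+\lambda_{X^l_{t-}\,j}(\mu^N_{t-},\xi_t).
\]
Her cost is
\[
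J^l(\bm\alpha)=\E^{\bm\alpha}\Big[\int_0^T\ell(X_{t-}^l,\alpha_t^l,\mu_t^N)\,dt+g^{X_T^l}(\mu_T^N)\Big].
\]
The profile is a Nash equilibrium if no player can lower her cost by changing her own strategy.

\subsubsection{More about the choice of common noise}
Resampling unweighted players is considered and set aside in \cite[\S2.2.3]{BCCD2}: to produce a diffusion, it must occur so often that individual decisions no longer matter. In \eqref{eq:lambda} resampling is rare. The next example shows that uniqueness cannot be explained by its direct effect on the players.

\begin{prop}\label{prop:nogo}
Let $d=2$, let the controlled rates range over $[0,1]$, and let $\ell=\frac12|\alpha|^2$ and $p_0=(\frac12,\frac12)$. There are a Lipschitz function $g$ and a number $m>0$ with the following property. Replace \eqref{eq:lambda} by any bounded nonnegative progressively measurable rates $\lambda_{ij}(t,\omega,p)$, uniformly Lipschitz in $p$, on any filtered space. If, almost surely,
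\[
\int_0^T\sup\big\{(\lambda_{12}+\lambda_{21})(t,\omega,p):\ \min(p^1,p^2)\ge e^{-T}/4\big\}\,dt\le m,
\]
then the MFG has at least two solutions.
\end{prop}

Thus smallness in mean cannot be replaced by smallness along every path. Also, keep the rates \eqref{eq:lambda}, with $r_0\le e^{-T}/4$, but reveal the whole path of $W$ at time $0$. Then both equilibria survive on the event $\{\int_0^T\Lambda(\xi_t)dt\le m\}$, whose probability is at least $1-C\eps$. Theorem \ref{thm:unique} therefore depends on the gradual arrival of information.

\subsection{Existence of Nash equilibria}
The following statement is proved in the Appendix by a standard argument.

\begin{prop}\label{prop:nash}
For every $N$ and every initial configuration, the $N$-player game has a closed-loop Nash equilibrium, which is unique up to $dt\otimes d\P^0$-null sets.
\end{prop}

We write $\P^N$ for the equilibrium probability, and $V_t^{N,l}$ for the right-continuous version of the conditional expected cost of player $l$ over $[t,T]$.

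\subsection{Convergence results}

\begin{thm}[Convergence of the values]\label{thm:value}
For all $N\ge1$ and $l\in\NN$, almost surely, for all $t\in[0,T]$,
\[
\big|V_t^{N,l}-U^{X_t^l}(t,\mu_t^N,\pi_t)\big|\le C'\big(N^{-1/2}+\dist(\mu_t^N,\cS_\eta)\big).
\]
\end{thm}

\begin{thm}[Convergence of the empirical measure and propagation of chaos]\label{thm:measure}
Let $(P,\alpha)$ be the solution of the MFG starting from $p_0\in\cS_\eta$, driven by the same $W$ as the $N$-player game, and let $r_N=N^{-1/2}+|\mu_0^N-p_0|$. Then
\[
\E^N\Big[\sup_{t\le T}|\mu_t^N-P_t|\Big]\le C'r_N .
\]
For $n\le N$, the law of $(W,X^1,\dots,X^n)$ under $\P^N$ is within $C'n\,r_N$, in total variation, of the law under which, given $W$, the $X^l$ are independent Markov chains with the same initial states and with generator $\alpha_t+\lambda(P_t,\xi_t)$.
\end{thm}

Our last result concerns \emph{potential games}, for which
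\begin{equation}\label{eq:potential}
\ell(i,\alpha,p)=\ell_0(i,\alpha)+\partial_iF(p),\qquad g^i(p)=\partial_iG(p),
\end{equation}
where $\ell_0(i,\cdot)$ is convex and $F,G$ are of class $C^{1,1}$ near $\cS$. The potential of the game without noise is
\[
\cJ(\beta)=\int_0^T\Big(\sum_iq_t^i\,\ell_0(i,\beta_t^i)+F(q_t)\Big)dt+G(q_T),\qquad \dot q_t=q_t\beta_t,\quad q_0=p_0,
\]
for deterministic controls $\beta$. Let $\cO\subset C([0,T];\cS)$ be the set of the trajectories of its global minimizers. In general, the game without noise also has equilibria outside $\cO$, see \cite{CD}.

\begin{thm}[Selection]\label{thm:select}
Assume \eqref{eq:interior} and \eqref{eq:potential}. Then the solution of the MFG satisfies
\[
\E[\cJ(\alpha)]\le\min\cJ+C\eps .
\]
If $\delta=\delta(\eps)$ is any function satisfying \eqref{eq:regime} and $\mu_0^N\to p_0$, then, for the uniform distance,
\[
\lim_{\eps\to0}\E\big[\dist(P,\cO)\big]=0,\qquad \lim_{\eps\to0}\lim_{N\to\infty}\E^N\big[\dist(\mu^N,\cO)\big]=0 .
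\]
\end{thm}

\section{Equilibria as solutions of a discounted system}\label{sec:reduced}

The rates \eqref{eq:lambda} are designed so that the noise acts on the population as an additive drift, and on the differences of values as a discount. We take $C_*$ large enough for \eqref{eq:regime} to imply $R\ge2\max(1,\bar a)$.

\subsection{Structure of the noise}
For $p\in\cS_\eta$, let $c(p)=p\,\Phi(p)$.

\begin{lem}\label{lem:structure}
Let $p\in\cS_\eta$, $\xi,v\in\cT$ and $y\in\R^d$.
\begin{enumerate}
\item[(i)] We have $p\lambda(p,\xi)=\eps\sigma(\xi)+c(p)$ and $\Pi[\lambda(p,\xi)y]=\Pi[\Phi(p)y]-\Lambda(\xi)\Pi y$.
\item[(ii)] The map $c$ is of class $C^{1,1}$, and $Dc(p)v=v\,\Phi(p)$.
\item[(iii)] If $x\in\cH$ and $\beta^i\in A_i$ for all $i$, then $(x-\bar x)\cdot\big[\bar x\,(\beta+\lambda(\bar x,\xi))\big]\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The vector $w=\eps\sigma(\xi)+\Lambda(\xi)p$ has total mass $\Lambda(\xi)$. The generator with off-diagonal entries $w^j$ therefore sends $p$ to $w-\Lambda(\xi)p=\eps\sigma(\xi)$, and it sends $y$ to $(w\cdot y)(1,\dots,1)-\Lambda(\xi)y$.

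(ii) Let $\psi(r)=\frac12(r_0-r)_+^2$, so that $\varphi(r)=\psi(r)-r\psi'(r)-\psi'(1/r)$. On the open orthant, consider
\begin{equation}\label{eq:c}
p\mapsto\frac R{\eta^2}\sum_{i\ne j}p^i\,\psi\Big(\frac{p^j}{p^i}\Big)(e_j-e_i).
\end{equation}
Its derivative with respect to $p^i$ is $\sum_{j\ne i}\Phi_{ij}(p)(e_j-e_i)$. As the map is homogeneous of degree one, it equals $c$ by Euler's identity.

(iii) Let $p=\bar x$, and let $j$ be such that $p^j=\eta$. In \eqref{eq:c} there is no flux out of $j$, because $p^i/p^j\ge1>r_0$ for all $i$. Some $i$ has $p^i\ge1/d$, and it sends to $j$ a flux of at least $R\eta^{-2}d^{-1}\psi(d\eta)\ge R$. By (i), the $j$th entry of $p(\beta+\lambda(p,\xi))$ is at least $R-\eps R-\bar a\ge0$. This vector belongs to $\cT$. The claim follows, because $x-\bar x$ is a multiple of $(1,\dots,1)$ minus a nonnegative combination of the $e_j$ for which $\bar x^j=\eta$.
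\end{proof}

By (iii), any solution of
\begin{equation}\label{eq:controlled}
\dot q_t=q_t\big(\beta_t+\lambda(q_t,\xi_t)\big),\qquad q_0\in\cS_\eta,
\end{equation}
where $\beta$ is a control, satisfies $\frac d{dt}|q_t-\bar q_t|^2\le C'|q_t-\bar q_t|^2$. Hence it stays in $\cS_\eta$.

\subsection{Best responses}
Let $P$ be an environment. By Picard iteration, the equation
\begin{equation}\label{eq:bellman}
\cU_t=\E_t\Big[g(P_T)+\int_t^T\big(H(P_s,\cU_s)+\lambda(P_s,\xi_s)\cU_s\big)ds\Big]
\end{equation}
has a unique bounded solution. Expanding $Q_t\cdot\cU_t$ gives
\[
J(\beta;P)=\E[p_0\cdot\cU_0]+\E\int_0^T\sum_iQ_t^i\Big(\ell(i,\beta_t^i,P_t)+(\beta_t\cU_t)^i-H^i(P_t,\cU_t)\Big)dt .
\]
Since $Q_t^i>0$, the unique optimal control is $a(P,\cU)$. The same computation, started from $e_i$ at time $t$ and conditioned on $\cF_t$, shows that $\cU^i_t$ is the optimal remaining cost in state $i$. In particular,
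\begin{equation}\label{eq:M0}
|\cU_t^i|\le M_0:=T\|\ell\|_\infty+\max_j\|g^j\|_\infty .
\end{equation}
All this remains true if $\xi$ is any continuous adapted $\cT$-valued process.

\subsection{The reduced system}
For $p\in\cH$ and $y\in\cT$, let $\hat y$ be the projection of $y$ onto the ball of radius $\sqrt d\,M_0$, and set
\begin{equation}\label{eq:coeffs}
b(p,y)=\bar p\,a(\bar p,y)+c(\bar p),\qquad h(p,y)=\Pi\big[H(\bar p,\hat y)+\Phi(\bar p)\hat y\big],\qquad\gamma(p)=\Pi g(\bar p).
\end{equation}
Consider the system, with $Y$ required to be bounded,
\begin{equation}\label{eq:system}
\begin{cases}
\dot P_s=b(P_s,Y_s)+\eps\,\sigma(\xi_s),\\[2pt]
\displaystyle Y_s=\E_s\Big[\gamma(P_T)+\int_s^T\big(h(P_r,Y_r)-\Lambda(\xi_r)Y_r\big)dr\Big].
\end{cases}
\end{equation}

\begin{lem}\label{lem:reduction}
For any continuous adapted $P$ and $\xi$, with values in $\cH$ and $\cT$, the solution of the backward equation in \eqref{eq:system} is $Y=\Pi\cU$, where $\cU$ solves \eqref{eq:bellman} in the environment $\bar P$. For $p_0\in\cS_\eta$, the solutions of the MFG are exactly the pairs $(P,a(P,Y))$, where $(P,Y)$ solves \eqref{eq:system} with $P_0=p_0$.
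\end{lem}

\begin{proof}
The functions $H$ and $a$ depend on $y$ only through $\Pi y$. By Lemma \ref{lem:structure}(i) and \eqref{eq:M0}, $\Pi\cU$ solves the backward equation, which has only one bounded solution. By Lemma \ref{lem:structure}(i) again, the forward equation reads $\dot P=\bar P\,(a(\bar P,Y)+\lambda(\bar P,\xi))$. Its solutions starting in $\cS_\eta$ stay there by Lemma \ref{lem:structure}(iii). So do the solutions of the MFG, as they satisfy \eqref{eq:controlled}. When $P=\bar P$, the forward equation says exactly that $P$ is the law generated by the best response to $P$.
\end{proof}

\section{Auxiliary results for the proofs of the main theorems}\label{sec:aux}

We study \eqref{eq:system} in a general setting. The three lemmas of this section are proved in Section \ref{sec:auxproofs}.

\subsection{General setting}
Let $\cH$ be an affine space over a Euclidean space $\cT$, and let $Y$ take values in a Euclidean space. We assume that, for some $C_0\ge1$ and with $K=C_0\delta^{-2/3}$, the following holds.

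\begin{itemize}
\item[(B1)] The function $b$ is bounded, $K$-Lipschitz in $p$ and $C_0$-Lipschitz in $y$. The function $h$ is bounded by $K$ and $K$-Lipschitz in each variable. The function $\gamma$ is bounded and $C_0$-Lipschitz.
\item[(B2)] The map $\sigma:\cT\to\cT$ is $1$-Lipschitz. The function $\Lambda$ is bounded, nonnegative and $K$-Lipschitz, and
\begin{equation}\label{eq:defect}
\eps\,|\sigma(\xi+w)-\sigma(\xi)-w|\le8\,\delta^{4/3}\Lambda(\xi)\,|w|\qquad\text{for }|w|\le1 .
\end{equation}
\item[(B3)] For all continuous adapted $P$ and $\xi$, the solution of the backward equation in \eqref{eq:system} satisfies $|Y|\le C_0$.
\end{itemize}

Condition \eqref{eq:defect} says that the discount is very strong wherever the truncation of the noise is felt.

The \emph{system started from} $(t,p,\pi)\in[0,T]\times\cH\times\cC$ is \eqref{eq:system} on $[t,T]$, with
\[
P_t=p,\qquad \pi_s=\pi+\int_t^sk(\cdot-r)\,dW_r,\qquad \xi_s=\pi_s(s).
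\]
The choice $t=0$, $\pi=0$ gives back \eqref{eq:xi}. A \emph{decoupling field on} $[t_0,T]$ is a continuous function $u$ on $[t_0,T]\times\cH\times\cC$, Lipschitz in $(p,\pi)$ uniformly in time, with the following property. For any filtration in which $W$ is a Brownian motion, any $t\ge t_0$ and any $\cF_t$-measurable $(p,\pi)$, the system started from $(t,p,\pi)$ has a unique solution, and this solution satisfies
\[
Y_s=u(s,P_s,\pi_s),\qquad s\in[t,T].
\]
Such a field is bounded by $C_0$, and $u(t,p,\pi)$ depends on $\pi$ only through its restriction to $[t,T]$.

\begin{thm}\label{thm:fbsde}
There are constants $B$ and $C_*$, depending only on $C_0$ and $\rho$, such that under \textup{(B1)--(B3)} and \eqref{eq:regime} there is a decoupling field on $[0,T]$. It is Lipschitz in $p$ with constant $B/(\eps^2\delta)$.
\end{thm}

\begin{rem}
The truncation and the discount serve only to fit the noise to the simplex. Taking $\sigma(\xi)=\xi$ and $\Lambda=0$, we obtain the following. For any bounded Lipschitz $b,h,\gamma$, in any dimension and on any horizon, the system
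\[
\dot P_t=b(P_t,Y_t)+\eps\xi_t,\qquad Y_t=\E_t\Big[\gamma(P_T)+\int_t^Th(P_s,Y_s)\,ds\Big]
\]
is uniquely solvable under \eqref{eq:regime}, for any given $P_0$. For such coefficients, the nondegenerate Brownian forcing of \cite{D02} can thus be replaced by a forcing with smooth paths and arbitrarily small variance.
\end{rem}

\subsection{Estimates on the decoupling field}
The first lemma is the classical short time construction, see \cite{Antonelli,D02,MWZZ}.

\begin{lem}\label{lem:local}
For every $L'>0$ there is $\theta_0>0$, depending only on $L'$ and $K$, with the following property. Let $u$ be a decoupling field on $[t_1,T]$ such that $u(t_1,\cdot,\pi)$ is $L'$-Lipschitz for all $\pi$. Then $u$ extends to a decoupling field on $[(t_1-\theta_0)_+,T]$, which is $(2L'+1)$-Lipschitz in $p$ on the new interval.
\end{lem}

The second one says that a forecast displacement is almost worth an actual one.

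\begin{lem}\label{lem:forecast}
There is $C_1$, depending only on $C_0$, with the following property. Let $B\ge C_0$, $L=B/(\eps^2\delta)$ and $\delta\le\exp(-C_1B/\eps^2)$. Let $t\le T-2\delta$, and let $u$ be a decoupling field on $[t,T]$ that is $L$-Lipschitz in $p$. If $\varpi\in\cC$ vanishes outside $[t,t+2\delta]$ and $\|\varpi\|\le1$, then, for all $s\ge t$, $p$ and $\pi$,
\begin{equation}\label{eq:forecast}
\Big|u(s,p,\pi+\varpi)-u\Big(s,p+\eps\int_s^T\varpi(r)\,dr,\pi\Big)\Big|\le\|\varpi\| .
\end{equation}
\end{lem}

For comparison, the Lipschitz bound allows the displacement in \eqref{eq:forecast} to change $u$ by as much as $2B\|\varpi\|/\eps$. The third lemma turns this gain into a gradient estimate.

\begin{lem}\label{lem:gradient}
There are $B\ge C_0$ and $C_*$, depending only on $C_0$ and $\rho$, with the following property. Assume \eqref{eq:regime} and let $L=B/(\eps^2\delta)$. If $u$ is a decoupling field on $[t,T]$ that is $L$-Lipschitz in $p$, then $u(t,\cdot,\pi)$ is $L/4$-Lipschitz for all $\pi$.
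\end{lem}

\subsection{Conclusion}
We prove Theorem \ref{thm:fbsde}. Take $B$, $C_*$ and $L$ from Lemma \ref{lem:gradient}. The function $\gamma$ is a decoupling field on $\{T\}$, with Lipschitz constant $C_0\le L/4$. Suppose that we have a decoupling field on $[t_1,T]$ that is $L/4$-Lipschitz in $p$. Lemma \ref{lem:local} extends it to $[(t_1-\theta_0)_+,T]$, with Lipschitz constant $L/2+1\le L$. Lemma \ref{lem:gradient}, applied at each time of the new interval, brings the constant back to $L/4$. Since $\theta_0$ does not depend on $t_1$, we reach time $0$ in finitely many steps. \qed

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:unique}}
The coefficients \eqref{eq:coeffs} satisfy (B1) with $C_0=C$, since $\Phi$ is bounded and Lipschitz on $\cS_\eta$ with constants $CR$. Condition (B3) follows from Lemma \ref{lem:reduction} and \eqref{eq:M0}. As for (B2), $\Lambda$ is $2R/\eta$-Lipschitz. If $|\xi|\le R/2$, the left-hand side of \eqref{eq:defect} vanishes. Otherwise it is at most $2\eps|w|$, while $\Lambda(\xi)\ge\eps R^2/4=\eps\delta^{-4/3}/4$.

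Theorem \ref{thm:fbsde} provides a decoupling field $u$ on $[0,T]$, and Lemma \ref{lem:reduction} gives existence and uniqueness for the MFG. The forward component solves
\begin{equation}\label{eq:closed}
\dot P_s=b\big(P_s,u(s,P_s,\pi_s)\big)+\eps\sigma(\xi_s).
\end{equation}
The right-hand side is continuous in time and Lipschitz in $P_s$. Hence $P$ is adapted to $W$ and has $C^1$ paths.

For $(t,p,\pi)\in[0,T]\times\cH\times\cC$, solve the system started from this point, and let $\cU$ solve \eqref{eq:bellman} in the environment $\bar P$. These processes are adapted to the increments of $W$ after $t$, so $U(t,p,\pi):=\cU_t$ is deterministic. We have $\Pi U=u$, and restarting at time $s$ gives $\cU_s=U(s,P_s,\pi_s)$. By Gronwall's lemma in \eqref{eq:closed}, $P$ is Lipschitz in $(p,\pi)$ uniformly in time and $\omega$. By Gronwall's lemma in \eqref{eq:bellman}, so is $U$. Finally, for $s>t$,
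\begin{equation}\label{eq:timecont}
|U(t,p,\pi)-U(s,p,\pi)|\le|\cU_t-\E\,\cU_s|+C'\,\E\big[|P_s-p|+\|\pi_s-\pi\|\big],
\end{equation}
which tends to $0$ with $s-t$. \qed

\subsection{Proofs of Propositions \ref{prop:size} and \ref{prop:nogo}}

\begin{proof}[Proof of Proposition \ref{prop:size}]
Let $I=\int_0^T|\xi_t|_1dt$, so that $\E I\le C$. For a control $\beta$, let $q$ solve \eqref{eq:controlled} and let $q^\circ$ solve $\dot q^\circ=q^\circ\beta$, both from $p_0$. By \eqref{eq:interior}, all the entries of $q^\circ$ are at least $2r_0$. As long as the entries of $q$ are at least $r_0$, we have $\dot q=q\beta+\eps\sigma(\xi)$. Since Markov transition matrices contract the $\ell^1$ norm, $|q-q^\circ|_1\le\eps I$ during that time. On the event $\{\eps I<r_0\}$, this lasts until $T$, and $\Phi(q)$ vanishes throughout. On the complement, we still have $|q-q^\circ|_1\le2$. In all cases,
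\begin{equation}\label{eq:compare}
\sup_{t\le T}|q_t-q_t^\circ|_1\le2\eps I/r_0 .
\end{equation}

Since $\int k=\sqrt\delta$, shifting $W$ by $\int_0^\cdot w_s\,ds$ changes $I$ by at most $C\sqrt\delta\,\|w\|_{L^2}$. The Gaussian concentration inequality thus gives $\P(I\ge\E I+r)\le\exp(-r^2/(C\delta))$. For $\eps\le1/C$, we take $r=r_0/(2\eps)$ and $\beta=\alpha$, and get the first claim. The second follows from $\E\Lambda(\xi_t)\le C\eps$, $\Phi_{ij}\le C\delta^{-2/3}$ and $\exp(-1/(C\eps^2\delta))\le C\eps^2\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nogo}]
Let $m=\frac18\min(e^{-T},1-e^{-T})$, $g^1=0$ and
\[
g^2(p)=e^{T+1}\max\big(-1,\min(1,(p^1-\tfrac12)/m)\big).
\]
Let the whole population use rate $1$ from state $2$ to state $1$, and rate $0$ in the other direction. As long as both entries of $P$ are at least $e^{-T}/4$, we have $|P_t^2-e^{-t}/2|\le m$. Hence this holds until $T$, and $g^2(P_T)=e^{T+1}$. The solution of the linear equation
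\[
y_t=\E_t\Big[e^{T+1}+\int_t^T\Big(\frac12-\big(1+(\lambda_{12}+\lambda_{21})(s,P_s)\big)y_s\Big)ds\Big]
\]
satisfies $y_t\ge e^{1-m}\ge1$. It therefore solves the equation that \eqref{eq:bellman} gives for $\cU^2-\cU^1$, and the chosen control is the best response. Exchanging the two states produces a second solution.
\end{proof}

\subsection{Proof of Theorem \ref{thm:value}}
The argument uses only the Lipschitz continuity of $U$. We drop the index $N$, write $\bm\alpha$ for the Nash equilibrium, and set
\[
\Delta_t=N^{-1/2}+|\mu_t-\bar\mu_t|.
\]
We need two facts from the Appendix. First, $V^l_t$ is the smallest conditional remaining cost that player $l$ can achieve against $\bm\alpha^{-l}$. Second,
\begin{equation}\label{eq:nashfeedback}
\alpha_t^l=a^{X^l_{t-}}(\mu_{t-},Z_t^{l,l}),
\end{equation}
where $Z^{l,l}$ is predictable, its entry of index $X^l_{t-}$ is zero, and $V^l_t-V^l_{t-}=Z^{l,l}_{t,j}$ whenever player $l$ jumps to $j$ at time $t$.

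\medskip\noindent\textit{First Step.}
Under any profile of strategies, for $s\ge t$,
\begin{equation}\label{eq:mu}
\mu_s=\mu_t+\int_t^s\mu_r\big(\tilde\beta_r+\lambda(\bar\mu_r,\xi_r)\big)dr+M_s .
\end{equation}
Here $\tilde\beta_r^i\in A_i$ is the average control of the players in state $i$, chosen arbitrarily if there are none. The martingale $M$ has jumps of size $\sqrt2/N$ at a total rate of at most $C'N$, so $\E_t\sup_s|M_s|^2\le C'/N$. The function $f(x)=|x-\bar x|^2$ satisfies $f(x+w)\le f(x)+2(x-\bar x)\cdot w+|w|^2$. By Lemma \ref{lem:structure}(iii), the drift of $f(\mu_s)$ is thus at most $C'(f(\mu_s)+1/N)$. Gronwall's lemma gives
\begin{equation}\label{eq:Delta}
\E_t[\Delta_s]\le C'\Delta_t,\qquad s\ge t .
\end{equation}

\medskip\noindent\textit{Second Step.}
Let $e(t)$ be the smallest number such that, almost surely,
\[
|V_s^l-U^{X_s^l}(s,\mu_s,\pi_s)|\le e(t)\Delta_s\qquad\text{for all }l\text{ and all }s\in[t,T].
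\]
The function $e$ is nonincreasing and bounded by $2M_0\sqrt N$. Almost surely, no player jumps at one of its countably many discontinuities. If player $l$ jumps to $j$ at time $s$, we use the above bound just before and just after the jump. Since $|\mu_s-\mu_{s-}|\le2/N$, we get
\[
\big|Z_{s,j}^{l,l}-(U^j-U^{X^l_{s-}})(s,\mu_{s-},\pi_s)\big|\le C'(1+e(s))\Delta_{s-}.
\]
Both sides are predictable, and under $\P^0$ these jumps have intensity one. Hence the inequality holds $ds\otimes d\P^0$-almost everywhere. With \eqref{eq:nashfeedback}, this gives
\begin{equation}\label{eq:controls}
\big|\alpha_s^l-a^{X_s^l}\big(\bar\mu_s,u(s,\mu_s,\pi_s)\big)\big|\le C'(1+e(s))\Delta_s
\end{equation}
almost everywhere, under $\P^0$ and thus under any profile.

\medskip\noindent\textit{Third Step.}
Fix $t$ and $l$. Let player $l$ use an arbitrary strategy $\beta$ while the others use $\bm\alpha^{-l}$. Let $\tilde P$ solve \eqref{eq:closed} on $[t,T]$ with $\tilde P_t=\mu_t$, and let $\hat P$ be its projection onto $\cS_\eta$. Player $l$ contributes at most $C'/N$ to the drift in \eqref{eq:mu}. By \eqref{eq:controls} and Lemma \ref{lem:structure}(i), this drift differs from $b(\mu_r,u(r,\mu_r,\pi_r))+\eps\sigma(\xi_r)$ by at most $C'(1+e(r))\Delta_r$. Gronwall's lemma and \eqref{eq:Delta} yield
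\begin{equation}\label{eq:track}
\E_t\Big[\sup_{s\ge t}|\mu_s-\tilde P_s|\Big]\le C'\Theta_t,\qquad\text{where }\ \Theta_t=\Big(1+\int_t^Te(r)\,dr\Big)\Delta_t .
\end{equation}
As $|\mu_s-\hat P_s|\le\Delta_s+|\mu_s-\tilde P_s|$, we also have $\E_t|\mu_s-\hat P_s|\le C'\Theta_t$ for each $s\ge t$.

\medskip\noindent\textit{Conclusion.}
The continuous process $\cU_s=U(s,\tilde P_s,\pi_s)$ solves \eqref{eq:bellman} in the environment $\hat P$. We apply It\^o's formula to $\cU_s^{X_s^l}$, and replace $\mu$ by $\hat P$ in $\ell$, $g$ and $\lambda$. Up to an error of at most $C'\Theta_t$, the conditional remaining cost of player $l$ equals
\[
U^{X_t^l}(t,\mu_t,\pi_t)+\E_t\int_t^T\Big(\ell(X_s^l,\beta_s,\hat P_s)+\sum_j\beta_{s,j}\big(\cU_s^j-\cU_s^{X_s^l}\big)-H^{X_s^l}(\hat P_s,\cU_s)\Big)ds .
\]
The integrand is nonnegative, and it vanishes for $\beta_s=a^{X^l_{s-}}(\hat P_s,\cU_s)$. Using first $\beta=\alpha^l$ and then the latter choice, we obtain $|V_t^l-U^{X_t^l}(t,\mu_t,\pi_t)|\le C'\Theta_t$. By right continuity this holds for all $t$ simultaneously. Thus $e(t)\le C'(1+\int_t^Te)$, and $e\le C'$ by Gronwall's lemma. \qed

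\subsection{Proof of Theorem \ref{thm:measure}}
We have $\Delta_0\le r_N$. The first estimate follows from \eqref{eq:track} with $t=0$ and $\beta=\alpha^l$, since the solution of \eqref{eq:closed} is Lipschitz in its initial condition.

For $l\le n$ and $j\ne X^l_{t-}$, let $\nu_t^{l,j}$ be the equilibrium intensity of the jumps of player $l$ to $j$. Let $\tilde\nu_t^{l,j}$ be the entry $(X^l_{t-},j)$ of $a(P_t,U(t,P_t,\pi_t))+\lambda(P_t,\xi_t)$. By \eqref{eq:controls}, \eqref{eq:Delta} and the first estimate, $\E^N\int_0^T\sum_j|\nu^{l,j}_t-\tilde\nu_t^{l,j}|\,dt\le C'r_N$.

Let $\tilde\P$ be obtained from $\P^N$ by changing the intensities of the first $n$ players to $\tilde\nu$. Under $\tilde\P$, the law of $(W,X^1,\dots,X^n)$ is the limiting law of the statement. The density process $\mathcal E$ of $\P^N$ with respect to $\tilde\P$ equals $1$ plus the integrals of $\mathcal E_{t-}(\nu_t^{l,j}/\tilde\nu_t^{l,j}-1)$ against the compensated jump counts. Bounding these integrals by their total variation, we get
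\[
\tilde\E|\mathcal E_T-1|\le2\,\tilde\E\int_0^T\mathcal E_t\sum_{l\le n}\sum_j|\nu_t^{l,j}-\tilde\nu_t^{l,j}|\,dt
=2\,\E^N\int_0^T\sum_{l\le n}\sum_j|\nu_t^{l,j}-\tilde\nu_t^{l,j}|\,dt ,
\]
which is at most $C'n\,r_N$. \qed

\subsection{Proof of Theorem \ref{thm:select}}
As in \cite{CD}, we identify the equilibrium with the minimizer of a stochastic control problem. Here this problem is simply a discounted version of $\cJ$. Let $D_t=\exp(-\int_0^t\Lambda(\xi_s)ds)$. For a control $\beta$, with $q$ solving \eqref{eq:controlled} from $p_0$, set
\[
\cJ^\eps(\beta)=\E\Big[\int_0^TD_t\Big(\sum_iq_t^i\,\ell_0(i,\beta_t^i)+F(q_t)\Big)dt+D_TG(q_T)\Big].
\]

\medskip\noindent\textit{First Step.}
We show that $\cJ^\eps(\alpha)\le\cJ^\eps(\beta)$. For $s\in[0,T]$, let $\beta^{(s)}$ be the control that follows $\beta$ up to time $s$ and the feedback $a(q_r,u(r,q_r,\pi_r))$ afterwards. Then $\beta^{(0)}=\alpha$ and $\beta^{(T)}=\beta$. Fix $s<s'$, and let $q$ and $\tilde q$ be the trajectories of $\beta^{(s)}$ and $\tilde\beta=\beta^{(s')}$. They agree up to time $s$ and both solve \eqref{eq:closed} after time $s'$, so $|\tilde q-q|\le C'(s'-s)$.

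With $Y_r=u(r,q_r,\pi_r)$, the pair $(q,Y)$ solves \eqref{eq:system} on $[s,T]$. Write $H^i(p,y)=H_0^i(y)+\partial_iF(p)$. For a map $f$, let $\mathcal R_rf=f(\tilde q_r)-f(q_r)-Df(q_r)(\tilde q_r-q_r)$. We expand $D_rY_r\cdot(\tilde q_r-q_r)$ between $s$ and $T$. The term $\eps\sigma(\xi)$ cancels in $\tilde q-q$, and the discount cancels the term $\Lambda Y$. Using Lemma \ref{lem:structure}(ii), we find
\begin{align*}
\cJ^\eps(\tilde\beta)-\cJ^\eps(\beta^{(s)})
&=\E\int_s^TD_r\sum_i\tilde q_r^i\Big(\ell_0(i,\tilde\beta_r^i)+(\tilde\beta_rY_r)^i-H_0^i(Y_r)\Big)dr\\
&\quad+\E\Big[\int_s^TD_r\big(\mathcal R_rF+Y_r\cdot\mathcal R_rc\big)dr+D_T\,\mathcal R_TG\Big].
\end{align*}
The first line is nonnegative. The second is at least $-C'(s'-s)^2$, because $F$, $G$ and $c$ are of class $C^{1,1}$. Summing over a partition of $[0,T]$ whose mesh tends to zero proves the claim.

\medskip\noindent\textit{Second Step.}
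Take a minimizing sequence for $\cJ$. Along a subsequence, the controls converge weakly-$*$ in $L^\infty$ and the trajectories converge uniformly. The limits form an admissible pair since the $A_i$ are convex, and this pair is optimal since $\ell_0(i,\cdot)$ is convex. Hence a minimizer $\beta^*$ exists. Moreover, for each $r>0$ there is $\kappa(r)>0$ such that any control with $\cJ(\beta)\le\min\cJ+\kappa(r)$ has its trajectory within distance $r$ of $\cO$.

\medskip\noindent\textit{Conclusion.}
By \eqref{eq:compare} and the bound $\E[1-D_T]\le C\eps$, we have $|\cJ^\eps(\beta)-\E\cJ(\beta)|\le C\eps$ for every control $\beta$. The first step then gives
\[
\E\cJ(\alpha)\le\cJ^\eps(\alpha)+C\eps\le\cJ^\eps(\beta^*)+C\eps\le\min\cJ+C\eps .
\]
Since $\cJ(\alpha)\ge\min\cJ$, Markov's inequality and \eqref{eq:compare} yield $\E\dist(P,\cO)\le r+C\eps(1+1/\kappa(r))$ for each $r>0$. This proves the first limit. The second follows from Theorem \ref{thm:measure}. \qed

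\section{Proofs of the estimates on the decoupling field}\label{sec:auxproofs}

In this section, constants $C$ depend only on $C_0$ and, in Subsection \ref{sub:gradient}, on $\rho$. We use the backward equation in its discounted form: for $s\le s_1$,
\begin{equation}\label{eq:discounted}
Y_s=\E_s\Big[D_{s,s_1}Y_{s_1}+\int_s^{s_1}D_{s,r}\,h(P_r,Y_r)\,dr\Big],\qquad D_{s,r}=\exp\Big(-\int_s^r\Lambda(\xi_{r'})dr'\Big).
\end{equation}
We write $\|\cdot\|_*$ for the essential supremum over $\omega$ and over the time interval under consideration.

\subsection{Proof of Lemma \ref{lem:local}}
Let $t\in[(t_1-\theta_0)_+,t_1]$. By the definition of $u$, solving the system from $(t,p,\pi)$ amounts to solving it on $[t,t_1]$ with terminal condition $Y_{t_1}=u(t_1,P_{t_1},\pi_{t_1})$.

Consider the continuous adapted processes $P$ on $[t,t_1]$ such that $P-p-\eps\int_t^\cdot\sigma(\xi_r)dr$ is bounded. To such a $P$, associate the solution $Y$ of the backward equation, and then the process $\Psi(P)=p+\int_t^\cdot(b(P_r,Y_r)+\eps\sigma(\xi_r))dr$. For two inputs, \eqref{eq:discounted} gives
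\begin{align*}
\|Y'-Y\|_*&\le L'\|P'-P\|_*+\theta_0K\big(\|P'-P\|_*+\|Y'-Y\|_*\big),\\
\|\Psi(P')-\Psi(P)\|_*&\le\theta_0K\big(\|P'-P\|_*+\|Y'-Y\|_*\big).
\end{align*}
So $\Psi$ is a contraction if $\theta_0K(1+L')$ is small, and the system has a unique solution.

Start the iteration from $p+\eps\int_t^\cdot\sigma(\xi_r)dr$. Since $W$ has independent increments with respect to the filtration, each iterate is a measurable function of $(p,\pi)$ and of the increments of $W$ after $t$, and this function does not depend on the filtration. Hence $Y_t=u(t,p,\pi)$ for a deterministic function $u$. Restarting at time $s$ gives $Y_s=u(s,P_s,\pi_s)$.

For the solutions from two deterministic initial conditions, the two inequalities above still hold after adding a constant times $\|\pi'-\pi\|$ to both right-hand sides, and $|p'-p|$ to the second. This gives the Lipschitz property in $(p,\pi)$, with constant $2L'+1$ in $p$ if $\theta_0K(1+L')$ is small enough. Continuity in time follows as in \eqref{eq:timecont}. \qed

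\subsection{Proof of Lemma \ref{lem:forecast}}
Let $n=\|\varpi\|$ and $m(s)=\eps\int_s^T\varpi(r)dr$, so that $|m(s)|\le\delta n$. Let $e(s)$ be the supremum over $(p,\pi)$ of the left-hand side of \eqref{eq:forecast}. Then $e\le2C_0$, and $e(s)=0$ for $s\ge t+2\delta$. Set $\theta=1/(32C_0L)$. We have $K\le L$ and $\theta\le\delta$.

Fix an interval $[s_0,s_1]\subset[t,t+2\delta]$ of length at most $\theta$, and let $\bar e$ be the supremum of $e$ on it. Given $s$ in this interval and $(p,\pi)$, let $(P,Y)$ and $(P',Y')$ be the solutions started from $(s,p+m(s),\pi)$ and $(s,p,\pi+\varpi)$, with the same $W$. Their forecast curves are $\pi_r$ and $\pi_r+\varpi$, and their noises are $\xi_r$ and $\xi_r'=\xi_r+\varpi(r)$. The difference of their anticipated positions is
\[
\Xi_r=P_r'+m(r)-P_r .
\]
It satisfies $\Xi_s=0$. By the definition of $e$ and the Lipschitz property of $u$,
\begin{equation}\label{eq:diffs}
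|P_r'-P_r|\le|\Xi_r|+\delta n,\qquad|Y_r'-Y_r|\le e(r)+L|\Xi_r| .
\end{equation}

\medskip\noindent\textit{First Step.}
We estimate the forward equation. We have
\[
\dot\Xi_r=b(P_r',Y_r')-b(P_r,Y_r)+\eps\big(\sigma(\xi_r+\varpi(r))-\sigma(\xi_r)-\varpi(r)\big).
\]
The last term need not be small, but by \eqref{eq:defect} it becomes small once it is discounted and integrated. Let $D_r=D_{s,r}$ be the discount associated with $\xi$, and let $z=\|D\,\Xi\|_*$ on $[s,s_1]$. This number is finite since $\dot\Xi$ is bounded. As $D$ is nonincreasing, $D_r|\Xi_r|\le\int_s^rD_{r'}|\dot\Xi_{r'}|dr'$. Also, $\int_s^{s_1}\Lambda(\xi_r)D_r\,dr\le1$. Therefore, by \eqref{eq:diffs} and \eqref{eq:defect},
\[
z\le\theta\big(K(z+\delta n)+C_0(\bar e+Lz)\big)+8\delta^{4/3}n .
\]
Since $\theta(K+C_0L)\le1/16$, we deduce that
\begin{equation}\label{eq:z}
Lz\le\frac{\bar e}{16}+\big(K\delta+16L\delta^{4/3}\big)n .
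\end{equation}

\medskip\noindent\textit{Second Step.}
We subtract the two backward equations and discount at rate $\Lambda(\xi)$:
\[
Y_s'-Y_s=\E\Big[D_{s_1}(Y'_{s_1}-Y_{s_1})+\int_s^{s_1}D_r\Big(h(P_r',Y_r')-h(P_r,Y_r)-\big(\Lambda(\xi_r')-\Lambda(\xi_r)\big)Y_r'\Big)dr\Big].
\]
By \eqref{eq:diffs}, (B1), (B2) and (B3),
\[
|Y_s'-Y_s|\le e(s_1)+Lz+\theta K\big(z+\delta n+\bar e+Lz+C_0n\big).
\]
Now $\theta K\le\min(1/32,K\delta)$ and $K\delta+L\delta^{4/3}\le2B\eps^{-2}\delta^{1/3}$. With \eqref{eq:z}, we obtain
\[
|Y_s'-Y_s|\le e(s_1)+\frac{\bar e}4+CB\eps^{-2}\delta^{1/3}n .
\]
Taking the supremum over $s$, $p$ and $\pi$ gives
\[
\bar e\le2e(s_1)+CB\eps^{-2}\delta^{1/3}n .
\]

\medskip\noindent\textit{Conclusion.}
The interval $[t,t+2\delta]$ is covered by $\lceil2\delta/\theta\rceil\le65C_0B/\eps^2$ intervals of length at most $\theta$. This bound does not depend on $\delta$. Iterating backwards from $e(t+2\delta)=0$, we get
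\[
\sup_{s\ge t}e(s)\le\exp\big(CB/\eps^2\big)\,\delta^{1/3}\,n .
\]
The lemma follows with $C_1=3C$. \qed

\subsection{Proof of Lemma \ref{lem:gradient}}\label{sub:gradient}
We will choose a small $\kappa\in(0,1)$, then a large $B\ge\max(C_0,\|\rho\|_\infty)$, and finally a large $C_*\ge C_1B$. Recall that $K\le L$. Fix $(p,\pi)$ and $v\in\cT$. It is enough to prove that
\begin{equation}\label{eq:goal}
|u(t,p+v,\pi)-u(t,p,\pi)|\le L|v|/4
\end{equation}
when $|v|\le\eps\delta/\|\rho\|_\infty$, since longer segments can be subdivided.

\medskip\noindent\textit{First Step.}
Suppose that $t>T-2\delta$. For the solutions started from $(t,p,\pi)$ and $(t,p+v,\pi)$ with the same $W$, let $S=\|P'-P\|_*+\|Y'-Y\|_*$. By the forward equation and \eqref{eq:discounted},
\[
\|P'-P\|_*\le|v|+2\delta KS,\qquad\|Y'-Y\|_*\le C_0\|P'-P\|_*+2\delta KS .
\]
For large $C_*$, the number $\delta K=C_0\delta^{1/3}$ is small, and we get $S\le4C_0|v|\le L|v|/4$. From now on, $t\le T-2\delta$.

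\medskip\noindent\textit{Second Step.}
We construct a coupling in which news of a displacement $-v$ compensates for the initial gap. Let
\[
\tau=\frac\kappa L\le\delta,\qquad w=-\frac v{\eps\tau\sqrt\delta},\qquad W'_s=W_s+\min\big((s-t)_+,\tau\big)\,w .
\]
Let $\Q$ have density $\exp(-w\cdot(W_{t+\tau}-W_t)-\tau|w|^2/2)$ with respect to $\P$, so that $W'$ is a Brownian motion under $\Q$. The relative entropy is $\tau|w|^2/2$. Since $\eps^2\delta\tau=B\kappa/L^2$, Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
\E\Big|\frac{d\Q}{d\P}-1\Big|\le|w|\sqrt\tau=\frac{L|v|}{\sqrt{B\kappa}} .
\end{equation}

Let $(P,Y)$ be the solution started from $(t,p,\pi)$ and driven by $W$ under $\P$. Let $(P',Y')$ be the solution started from $(t,p+v,\pi)$ and driven by $W'$ under $\Q$. For $s\in[t,t+\tau]$, the forecast curve of the latter is $\pi_s+\varpi_s$, where
\[
\varpi_s(r)=w\int_t^sk(r-r')\,dr' ,
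\]
and its noise is $\xi_s'=\xi_s+\varpi_s(s)$. The function $\varpi_s$ vanishes outside $[t,t+2\delta]$, and
\[
\|\varpi_s\|\le n:=\frac{\|\rho\|_\infty|v|}{\eps\delta}\le\min\Big(1,\frac{\|\rho\|_\infty}BL|v|\Big).
\]
In particular, $n\le L|v|$. Let $m_s=\eps\int_s^T\varpi_s(r)dr$. We have $\int k=\sqrt\delta$, and $\varpi_s(r)=\varpi_r(r)$ for $t\le r\le s$. Hence
\begin{equation}\label{eq:ms}
m_s=-\frac{s-t}\tau\,v-\eps\int_t^s\varpi_r(r)\,dr .
\end{equation}
Moreover, $|m_s|\le|v|$ because $k\ge0$.

\medskip\noindent\textit{Third Step.}
We show that the anticipated positions almost meet at time $t+\tau$. Let $\Xi_s=P_s'+m_s-P_s$. Lemma \ref{lem:forecast}, applied to $\varpi_s$ at time $s$, shows that $Y'_s=u(s,P'_s,\pi_s+\varpi_s)$ is within $n$ of $u(s,P_s'+m_s,\pi_s)$. Thus
\begin{equation}\label{eq:diffs2}
|P_s'-P_s|\le|\Xi_s|+|v|,\qquad|Y_s'-Y_s|\le n+L|\Xi_s| .
\end{equation}
By \eqref{eq:ms},
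\[
\Xi_s=\Big(1-\frac{s-t}\tau\Big)v+\int_t^s\Big(b(P_r',Y_r')-b(P_r,Y_r)+\eps\big(\sigma(\xi_r')-\sigma(\xi_r)-\varpi_r(r)\big)\Big)dr .
\]
The term involving $\sigma$ is at most $2\eps n\le L|v|$. By \eqref{eq:diffs2}, the whole integrand is therefore at most $3C_0L(|\Xi_r|+|v|)$. If $\kappa\le1/(9C_0)$, it follows that $|\Xi_s|\le2|v|$ on $[t,t+\tau]$ and that $|\Xi_{t+\tau}|\le9C_0\kappa|v|$. Consequently, on $[t,t+\tau]$,
\begin{equation}\label{eq:meet}
|P_s'-P_s|+|Y_s'-Y_s|\le6L|v|,\qquad|Y'_{t+\tau}-Y_{t+\tau}|\le C\Big(\kappa+\frac1B\Big)L|v| .
\end{equation}

\medskip\noindent\textit{Conclusion.}
Let
\[
\Gamma=D_{t,t+\tau}Y_{t+\tau}+\int_t^{t+\tau}D_{t,s}\,h(P_s,Y_s)\,ds,
\]
and define $\Gamma'$ in the same way from $(P',Y',\xi')$. By \eqref{eq:discounted}, $u(t,p,\pi)=\E[\Gamma]$ and $u(t,p+v,\pi)=\E^\Q[\Gamma']$. Since $\tau K\le\kappa$, we have $|\Gamma'|\le C_0+1$, and the two discount factors differ by at most $\tau Kn\le\kappa L|v|$. With \eqref{eq:meet}, this gives $|\Gamma'-\Gamma|\le C(\kappa+1/B)L|v|$. Using \eqref{eq:pinsker}, we arrive at
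\[
|u(t,p+v,\pi)-u(t,p,\pi)|\le\big|\E^\Q[\Gamma']-\E[\Gamma']\big|+\E|\Gamma'-\Gamma|\le C\Big(\frac1{\sqrt{B\kappa}}+\kappa+\frac1B\Big)L|v| .
\]
The constant $C$ depends neither on $\kappa$ nor on $B$. Choosing $\kappa$ small and then $B$ large proves \eqref{eq:goal}. \qed

\section{Further prospects}\label{sec:prospects}

We do not know whether the exponential relation \eqref{eq:regime} between memory and amplitude is necessary. The threshold also depends on the bounds and Lipschitz constants of the data. One noise therefore serves any bounded family of games, but we have not constructed a noise that serves all games at once.

The finite memory of $\xi$ is essential in Lemma \ref{lem:forecast}. For an Ornstein--Uhlenbeck process with correlation time $\delta$, forecasts decay at rate $1/\delta$, while our errors grow at the larger rate $L$. Whether such a Markovian noise restores uniqueness is left open. So is the case of shocks that act only on the payoffs, as in \cite{FP}, for general games with more than two states.

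Finally, the constants in Theorems \ref{thm:value} and \ref{thm:measure} deteriorate very quickly as $\eps$ tends to zero. A diagonal argument turns Theorem \ref{thm:select} into a single limit along some sequence $\eps_N\to0$. It would be interesting to know how fast the noise may vanish with $N$ while still selecting the minimizers.

\appendix
\section{Nash equilibria of the $N$-player game}

We prove Proposition \ref{prop:nash} and the facts used in the proof of Theorem \ref{thm:value}. Let $\mathcal N^{m,j}$ count the jumps of player $m$ into state $j$. If the jumps are labeled by their size modulo $d$, the filtration is seen to be generated, under $\P^0$, by $W$ and finitely many independent Poisson processes. In such a filtration, any system of backward stochastic differential equations with a uniformly Lipschitz driver and square integrable data has a unique square integrable solution \cite{TL}.

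\medskip\noindent\textit{First Step.}
Fix $l$ and the strategies $\bm\alpha^{-l}$. Consider the equation
\begin{equation}\label{eq:nashbsde}
\begin{split}
dV_t^l&=-\Big[H^{X_t^l}(\mu^N_t,Z_t^{l,l})+\sum_{m\ne l}\alpha_t^m\cdot Z_t^{l,m}+\sum_m\sum_{j\ne X_t^m}\lambda_{X_t^m\,j}(\mu^N_t,\xi_t)Z_{t,j}^{l,m}\Big]dt\\
&\qquad+\zeta_t^l\cdot dW_t+\sum_{m,j}Z_{t,j}^{l,m}\,d\mathcal N_t^{m,j},\qquad V_T^l=g^{X_T^l}(\mu_T^N),
\end{split}
\end{equation}
where $Z^{l,m}$ is predictable and its entry of index $X^m_{t-}$ is zero. After compensating the jumps, this equation has a Lipschitz driver, so it has a unique solution. Let $\beta$ be a strategy of player $l$. The density of $\P^{\beta,\bm\alpha^{-l}}$ has moments of all orders, so the stochastic integrals, compensated under this measure, are martingales. Under it,
\begin{multline*}
\E_t\Big[\int_t^T\ell(X_s^l,\beta_s,\mu_s^N)ds+g^{X_T^l}(\mu_T^N)\Big]\\
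=V_t^l+\E_t\int_t^T\Big(\ell(X_s^l,\beta_s,\mu_s^N)+\beta_s\cdot Z_s^{l,l}-H^{X_s^l}(\mu_s^N,Z_s^{l,l})\Big)ds .
\end{multline*}
Thus $V^l_t$ is the optimal conditional remaining cost. Since all the measures are equivalent, the best response is unique and given by \eqref{eq:nashfeedback}. In particular, $|V^l|\le M_0$. The jumps of $V^l$ are then bounded by $2M_0$, and so are the entries of $Z^{l,m}$, $dt\otimes d\P^0$-almost everywhere.

\medskip\noindent\textit{Second Step.}
Let $\chi$ truncate each entry of a vector at $\pm2M_0$. In \eqref{eq:nashbsde}, replace $\alpha_t^m\cdot Z_t^{l,m}$ by
\[
a^{X_t^m}(\mu_t^N,Z_t^{m,m})\cdot\chi(Z_t^{l,m}).
\]
For $l\in\NN$, this gives a closed system with a uniformly Lipschitz driver, which has a unique solution. By the first step, every Nash equilibrium yields a solution of this system and is recovered from it by \eqref{eq:nashfeedback}. This proves uniqueness.

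Conversely, take the solution of the system and define $\bm\alpha$ by \eqref{eq:nashfeedback}. For this $\bm\alpha^{-l}$, the solution of \eqref{eq:nashbsde} is not affected by inserting $\chi$ in the terms $\alpha^m\cdot Z^{l,m}$, by the bound of the first step. By uniqueness for the scalar equation with $\chi$ inserted, it coincides with the $l$th component of the solution of the system. Hence each $\alpha^l$ is a best response, and $\bm\alpha$ is a Nash equilibrium. \qed

\end{document}
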